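# Rigidity of optimal multifunctional composites and the non-optimality of minimal surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the periodic two-phase composites with a $C^{1,\alpha}$ interface that attain the cross-property upper bounds of Bergman (two conductivities) and of Gibiansky and Torquato (conductivity and bulk modulus). They are the simple laminates and the Vigdergauz arrays of cylinders or of bounded inclusions. In particular, no such composite is bicontinuous, and none has a non-planar minimal interface. This disproves the conjecture of Torquato, Hyun and Donev that the Schwarz P and D surfaces are optimal for the simultaneous transport of heat and electricity, and its counterpart for bulk modulus and conductivity. The proof combines a relaxation-force criterion at finite volume fraction, resembling that of Zhang and Liu for thin shells, with a maximum principle across the interface. We also show that smooth cubic composites outperform P and D in all three properties at once.

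## 1 Introduction

Triply periodic minimal surfaces (TPMS) are a standard choice of interface for composites that must perform two tasks. Torquato, Hyun and Donev [2002] mixed a good conductor of heat with a good conductor of electricity in equal proportions, and numerically maximized the sum of the two effective conductivities over isotropic designs. They obtained the Schwarz P and D surfaces, with values that matched Bergman's upper bound. Torquato and Donev [2004] reported the same for bulk modulus and conductivity. The evidence in both works is numerical, so we refer to the exact optimality of P and D as the *Torquato–Hyun–Donev conjecture*.

A rigorous optimality theorem for TPMS does exist in another regime. Zhang and Liu [2025] bound the stiffness of a vanishingly thin shell by the energy of an affine trial field. The bound is attained exactly when a *relaxation force* on the surface vanishes, which is a pointwise condition on the curvature. Under hydrostatic strain this condition selects minimal surfaces, and under all strains it leaves only planes.

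A similar criterion holds at finite volume fraction, with Beran's trial field in place of the affine one. The relaxation force then vanishes exactly when each phase carries a self-equilibrated stress, the two stresses adding up to a uniform tension on the interface. Differentiating this relation brings in the curvature, and we show that very few interfaces can satisfy the result.

The contributions are the following.

- We prove a rigidity theorem that identifies all $C^{1,\alpha}$ interfaces with vanishing relaxation force. It holds for every lattice and volume fraction, with no assumption on symmetry or topology (Theorem 1).
- We deduce that these composites attain exactly five points of each cross-property bound, and that the isotropic ones attain only the two Hashin–Shtrikman endpoints (Theorem 2 and Proposition 3).
- We disprove both forms of the conjecture, at every contrast (Theorem 3). We also show that the original design problem has no $C^{1,\alpha}$ maximizer (Theorem 4).

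## 2 Related work

**Multifunctional TPMS composites.** The optimality of P and D has become a benchmark in topology optimization. It is quoted as established by Challis et al. [2008], and for P as recently as Tahmassebpur and Arias [2026]. The closest rigorous work is that of Silvestre [2007], who characterized the optimal designs for a sum of two conductivities by an overdetermined condition on a periodic potential. Proposition 2 below is a condition of the same kind, and we claim no novelty for it. To our knowledge, its solutions have not been classified, and the conjecture has been neither proved nor disproved.

**Cross-property bounds.** The three-point bounds that we use are due to Beran [1965] and Beran and Molyneux [1966], in the form given by Milton [1981a]. Eliminating their geometric parameter gives the relevant arcs of the bounds of Bergman [1978] and of Gibiansky and Torquato [1996]. Milton [1981b] attained five points of the arc with coated spheres and with Schulgasser [1977] polycrystals of laminates and coated cylinders. Kern et al. [2020] found further points. Bogdan [2026] attained whole intervals with laminates, and also showed that some isotropic conductivity functions have no periodic cell of finite perimeter. These attaining constructions use infinitely many scales or infinitely separated ones. Our question is which single cells are optimal.

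**Uniform-field inclusions.** Periodic inclusions attaining the Hashin–Shtrikman bounds were found in the plane by Vigdergauz [1994]; see also Grabovsky and Kohn [1995]. Liu et al. [2007] constructed them in space through an obstacle problem. At the Hashin–Shtrikman points, equality directly forces a uniform field in one phase. At the other points of the arc it only imposes a condition on the interface, and uniformity is what we have to prove.

**Shell asymptotics and maximum principles.** Zhang and Liu [2025], whose term *relaxation force* we use, also pass from a trial-field bound to a surface force, and from that force to a curvature obstruction. None of their theorems is needed in the proofs. Differentiating a boundary condition and applying Hopf's lemma is a classical device [Sperb 1981], and Liu [2010] used the maximum principle for Hessians of potentials to restrict Hashin–Shtrikman attainability. Here the curvature has no known sign, so we play the two sides of the interface against each other.

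## 3 Preliminary

### 3.1 Periodic composite

**Construction.** Let $\mathbb T^3=\mathbb R^3/\Lambda$ for an arbitrary lattice $\Lambda$. A *regular composite* is a partition of $\mathbb T^3$ into two nonempty open sets $\Omega_1,\Omega_2$ and their common boundary $\Sigma$. We require that $\Sigma$ be locally the graph of a $C^{1,\alpha}$ function, for some $0<\alpha<1$, with one phase on each side. None of these sets has to be connected.

The composite is *bicontinuous* if both phases lift to connected subsets of $\mathbb R^3$. An embedded TPMS gives a regular composite when $\Lambda$ is a lattice of translations preserving each of its two sides.

**Notations.** We write $\langle\cdot\rangle$ for the average over $\mathbb T^3$, $\chi$ for the indicator of $\Omega_1$, and $f_1=\langle\chi\rangle$, $f_2=1-f_1$ for the volume fractions. The unit normal $n$ points from $\Omega_1$ into $\Omega_2$. The tangential projection is $\Pi=I-nn^\top$, and $\Pi_V$ is the orthogonal projection onto a subspace $V$. When $\Sigma$ is $C^2$, its shape operator is given by $S\tau=\partial_\tau n$ on tangent vectors and $Sn=0$.

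The *potential* $u\in H^2(\mathbb T^3)\cap C^1(\mathbb T^3)$ is the mean-zero solution of
$$\Delta u=\chi-f_1 .$$
It satisfies
$$\operatorname{div}D^2u=\nabla\chi,\qquad \langle|D^2u|^2\rangle=\langle(\Delta u)^2\rangle=\langle\chi\Delta u\rangle=f_1f_2. \tag{1}$$
With $\operatorname{dev}$ denoting the trace-free part, the three-point parameters are
$$\zeta_1=\frac{3\langle\chi|\operatorname{dev}D^2u|^2\rangle}{2f_1f_2},\qquad \zeta_2=\frac{3\langle(1-\chi)|\operatorname{dev}D^2u|^2\rangle}{2f_1f_2}. \tag{2}$$
They are nonnegative, and $\zeta_1+\zeta_2=1$ by (1). We also set
$$t=\frac{\langle\chi|D^2u|^2\rangle}{f_1f_2}=\frac{f_2+2\zeta_1}{3}\in(0,1). \tag{3}$$

### 3.2 Effective properties

Phase $i$ is isotropic, with electrical conductivity $\sigma_i$, thermal conductivity $\lambda_i$, bulk modulus $\kappa_i$ and shear modulus $\mu_i$. These constants are nonnegative, so an insulating or void phase is allowed. We assume throughout that each property under discussion takes different values in the two phases.

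Let $\sigma,\lambda,\kappa,\mu$ denote the piecewise constant coefficients. We define
$$\sigma_*=\frac13\inf_w\langle\sigma|I+Dw|^2\rangle,\qquad \kappa_*=\inf_w\langle\kappa(\operatorname{tr}\varepsilon)^2+2\mu|\operatorname{dev}\varepsilon|^2\rangle, \tag{4}$$
where $w\in H^1(\mathbb T^3;\mathbb R^3)$ and $\varepsilon=\frac13I+\operatorname{Sym}Dw$. The value $\lambda_*$ is defined like $\sigma_*$, and statements about $\sigma_*$ alone also apply to $\lambda_*$.

Thus $\sigma_*$ is one third of the trace of the effective conductivity tensor, and $\kappa_*$ is the stiffness under hydrostatic strain. Under cubic symmetry they are the usual effective conductivity and bulk modulus. We call a composite *isotropic* if its effective conductivity tensor is $\sigma_*I$.

For $a\in\{\sigma,\lambda,\kappa\}$, put
$$\Phi_a(y)=f_1a_1+f_2a_2-\frac{f_1f_2(a_1-a_2)^2}{f_2a_1+f_1a_2+y},\qquad y>-(f_2a_1+f_1a_2).$$
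This function is strictly increasing. The *$y$-transform* $y_a$ is defined by $a_*=\Phi_a(y_a)$. It exists because $a_*<\langle a\rangle$, as Proposition 1 shows.

## 4 Rigidity analysis

We first recall the bounds (Section 4.1) and identify their relaxation force (Section 4.2). We then determine all interfaces on which this force vanishes (Section 4.3).

### 4.1 The upper bounds

Taking $w$ proportional to $\nabla u$ in (4) gives the following classical result, which is derived in Appendix A.

**Proposition 1** (Beran; Beran–Molyneux). *Every composite satisfies*
$$\sigma_*\le\Phi_\sigma\big(2(\zeta_1\sigma_1+\zeta_2\sigma_2)\big),\qquad \kappa_*\le\Phi_\kappa\big(\tfrac43(\zeta_1\mu_1+\zeta_2\mu_2)\big). \tag{5}$$

Two properties compete when they favor different phases. If $\sigma_1>\sigma_2$ and $\lambda_1<\lambda_2$, then (5) gives Bergman's bound
$$\frac{y_\sigma-2\sigma_2}{2(\sigma_1-\sigma_2)}+\frac{y_\lambda-2\lambda_1}{2(\lambda_2-\lambda_1)}\le1. \tag{6}$$
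If $\sigma_1>\sigma_2$ and $\mu_1<\mu_2$, it gives the Gibiansky–Torquato bound
$$\frac{y_\sigma-2\sigma_2}{2(\sigma_1-\sigma_2)}+\frac{3y_\kappa-4\mu_1}{4(\mu_2-\mu_1)}\le1. \tag{7}$$
Indeed, in each case the first term is at most $\zeta_1$ and the second is at most $\zeta_2$. Equality in (6) or (7) therefore means equality in both of the bounds (5) that were added. The point attained is determined by $\zeta_1\in[0,1]$.

### 4.2 Achieving the upper bounds

Define the symmetric matrix fields
$$A=tI-D^2u\quad\text{in }\Omega_1,\qquad B=(1-t)I+D^2u\quad\text{in }\Omega_2. \tag{8}$$
Their entries are harmonic, and their traces are the constants $2\zeta_1$ and $2\zeta_2$. By (1), the field $\chi A-(1-\chi)B=(\chi-1+t)I-D^2u$ is divergence-free. We can therefore define the *relaxation force*
$$R=\operatorname{div}(\chi A)=\operatorname{div}((1-\chi)B). \tag{9}$$
It is a distribution supported on $\Sigma$, and it depends only on the geometry. Exchanging the phases replaces $(u,t,A,B,n,S)$ by $(-u,1-t,B,A,-n,-S)$ and leaves $R$ unchanged.

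**Proposition 2.** *Each inequality in (5) is an equality if and only if $R=0$.*

The proof is also in Appendix A.

*Remark 1.* The condition $R=0$ says that $A$ and $B$ are self-equilibrated stresses in their own phases. On the interface it gives
$$An=Bn=0,\qquad A+B=\Pi. \tag{10}$$
The tensor $\Pi$ is the uniform tension that appears in a thin shell under hydrostatic strain. There it has to balance within the surface, which only requires $\operatorname{tr}S=0$. Here it has to split into two parts that extend, in equilibrium, through the two adjacent volumes.

### 4.3 Rigidity theorem

We call a composite a *Vigdergauz composite of dimension* $k\in\{1,2,3\}$ if there is a $k$-dimensional subspace $V$ such that $\chi$ is invariant under translations along $V^\perp$ and
$$D^2u=\frac{f_2}{k}\Pi_V\ \text{ in }\Omega_1\qquad\text{or}\qquad D^2u=-\frac{f_1}{k}\Pi_V\ \text{ in }\Omega_2. \tag{11}$$
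The phase in which (11) holds is the *core*.

Since $\nabla u$ is bounded, each component of the lifted core has a bounded projection onto $V$. Hence $k=3$ describes bounded inclusions and $k=2$ describes parallel cylinders. The case $k=1$ consists of the simple laminates.

**Theorem 1.** *A regular composite satisfies $R=0$ if and only if it is a Vigdergauz composite.*

*Remark 2.* The mechanism is as follows. Differentiating (10) expresses the normal derivatives of $A$ and $B$ through the curvature. At a point of greatest compression, the two phases would demand opposite signs of the same normal curvature, so both stresses are positive semidefinite. Hopf's lemma then gives
$$\operatorname{tr}(AS)<0<\operatorname{tr}(BS),$$
unless one stress has a fixed null direction. These inequalities make the surface strictly saddle-shaped at every point, which is impossible for a closed surface in $\mathbb T^3$. On a TPMS, the contradiction occurs at the flat points.

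Appendix B establishes the regularity needed for this argument, and Appendix C gives the complete proof.

## 5 The non-optimality of TPMS

We now apply Theorem 1 to the cross-property bounds.

**Theorem 2.** *A regular composite attains any one of the bounds (5), (6), (7) if and only if it is a Vigdergauz composite. In that case:*

1. *$\zeta_1\in\{0,\ f_2/4,\ f_2,\ 1-f_1/4,\ 1\}$;*
2. *the composite is isotropic if and only if $\zeta_1\in\{0,1\}$;*
3. *it is not bicontinuous;*
4. *if $\Sigma$ is minimal, then $\Sigma$ is a union of planes.*

*Proof.* The equivalence follows from Proposition 2 and Theorem 1.

If the core is $\Omega_1$, then (3) and (11) give $t=f_2/k$, so $\zeta_1=(3-k)f_2/(2k)$. If the core is $\Omega_2$, then $\zeta_2=(3-k)f_1/(2k)$. This proves the first assertion, and shows that $\zeta_1\in\{0,1\}$ exactly when $k=3$.

In both cases $\langle\chi D^2u\rangle=f_1f_2\Pi_V/k$. The trial field $I-3\beta D^2u$ of Appendix A is exact, so the effective conductivity tensor is
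$$\langle\sigma(I-3\beta D^2u)\rangle=\langle\sigma\rangle I-\frac{3\beta(\sigma_1-\sigma_2)f_1f_2}{k}\,\Pi_V,\qquad\beta\ne0.$$
It is a multiple of $I$ exactly when $k=3$.

The lifted core is periodic, while each of its components has a bounded projection onto $V$. It is therefore disconnected.

Finally, let $\Sigma$ be minimal. If $k=3$, the core has a bounded component, whose point farthest from the origin has nonzero mean curvature. Hence $k\le2$. Then $S$ vanishes on a tangent direction in $V^\perp$, and $\operatorname{tr}S=0$ gives $S=0$. ∎

Call a TPMS *balanced* if an isometry of $\mathbb R^3$ exchanges its two sides. The Schwarz P and D surfaces and the gyroid are balanced. The values conjectured for P and D are
$$\bar\sigma=\frac{\sigma_1+\sigma_2}{2}-\frac{(\sigma_1-\sigma_2)^2}{6(\sigma_1+\sigma_2)},\qquad \bar\kappa=\frac{\kappa_1+\kappa_2}{2}-\frac{3(\kappa_1-\kappa_2)^2}{6(\kappa_1+\kappa_2)+8(\mu_1+\mu_2)}, \tag{12}$$
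together with $\bar\lambda$, defined like $\bar\sigma$. These are the right-hand sides of (5) at $f_1=\zeta_1=\frac12$.

**Theorem 3.** *No composite whose interface is a non-planar TPMS attains (5), (6) or (7). If the surface is balanced, then*
$$\sigma_*<\bar\sigma,\qquad\lambda_*<\bar\lambda,\qquad\kappa_*<\bar\kappa.$$

*Proof.* The first statement is part of Theorem 2. Suppose that an isometry $g$ exchanges the sides. Then $f_1=\frac12$, and $u\circ g+u$ is a bounded harmonic function on $\mathbb R^3$, hence constant. By (2), $\zeta_1=\zeta_2=\frac12$. The strict form of (5) is now the claim. ∎

For example, a unit conductor filling one side of P, D or the gyroid, with an insulator on the other side, has effective conductivity strictly below $1/3$.

**Relation to the Hashin–Shtrikman bounds.** At $\zeta_1=0$ and $\zeta_1=1$, the expressions in (5) are the Hashin–Shtrikman values. Theorem 2 thus says that a regular isotropic composite attains Beran's upper bound only when it attains a Hashin–Shtrikman bound. This does not conflict with the optimality of TPMS shells proved by Zhang and Liu [2025]. In their setting the surface carries the solid phase, and optimality holds in the limit of zero volume fraction.

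## 6 Sharpness of the theory

We show that all five points in Theorem 2 occur (Section 6.1) and that the values (12) can be approached (Section 6.2). The underlying constructions are known.

### 6.1 The five attainable points

**Proposition 3.** *For every $f_1\in(0,1)$, every $k\in\{1,2,3\}$ and either choice of core, there is a regular Vigdergauz composite in $\mathbb R^3/\mathbb Z^3$.*

*Proof.* We follow the obstacle method of Liu et al. [2007]. By exchanging phases, it suffices to take $\Omega_1$ as the core. On $\mathbb R^k$, put $c=f_2/k$ and $\psi(x)=\frac c2\operatorname{dist}(x,\mathbb Z^k)^2$. Let $v$ be the solution of the periodic obstacle problem, that is, the largest periodic function with $v\le\psi$ and $\Delta v\ge-f_1$. It is continuous and satisfies $\Delta v=-f_1$ where $v<\psi$.

For each $h$, the function $\frac12\big(v(x+h)+v(x-h)-c|h|^2\big)$ satisfies the same two constraints, so it is at most $v$. Hence $D^2v\le cI$. Together with $\Delta v\ge-f_1$, this gives $v\in C^{1,1}$. In particular, $v$ cannot touch $\psi$ on the faces of the unit cell centered at $0$, where $\psi$ has a concave kink.

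The contact set $K$ in this cell is the zero set of the nonnegative convex function $W=\frac c2|x|^2-v$, so it is convex. Since $D^2v=cI$ almost everywhere on $K$, we have $\Delta v=\chi_K-f_1$ in the cell. Integration gives $|K|=f_1$.

Thus $K$ is a convex body and has positive density at each boundary point. For a nonnegative solution of $\Delta W=\chi_{\{W>0\}}$, the free boundary is $C^{1,\alpha}$ near every such point [Caffarelli 1998]. The periodic repetition of $\operatorname{int}K\times\mathbb R^{3-k}$ is the required core. ∎

### 6.2 Composites that outperform TPMS

**Theorem 4.** *Let all phase constants be positive and let $f_1=\frac12$.*

1. *For every non-planar balanced TPMS, there is a smooth composite with cubic symmetry whose $\sigma_*$, $\lambda_*$ and $\kappa_*$ are all strictly larger.*
2. *If $\lambda_1=\sigma_2$ and $\lambda_2=\sigma_1$, the supremum of $\sigma_*+\lambda_*$ over regular isotropic composites is $2\bar\sigma$, and it is not attained.*

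*Proof.* We first construct smooth cubic composites with $(\sigma_*,\lambda_*,\kappa_*)\to(\bar\sigma,\bar\lambda,\bar\kappa)$, using the lamination of Schulgasser [1977] as in Milton [1981b].

A simple laminate with normal $e_1$ has $\zeta_1=\frac12$ and attains (12). Its mean flux under the load $I$, or its mean stress under the strain $\frac13I$, has the form $\operatorname{diag}(p,q,q)$. Here $s=(p+2q)/3$ is the corresponding value in (12).

If two media have diagonal responses with the same $j$-th entry, layering them normal to $e_j$ keeps the affine field exact and averages the responses. Layer $\operatorname{diag}(p,q,q)$ and its rotated copy $\operatorname{diag}(q,p,q)$ normal to $e_3$, in proportions $\frac13$ and $\frac23$. The response is $\operatorname{diag}(s,s',q)$, with $s'=(2p+q)/3$. Now layer this medium and its mirror image $\operatorname{diag}(s,q,s')$ normal to $e_1$, in equal proportions. The response is $sI$. The geometry is the same for all three properties.

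We use the following standard facts on H-convergence of uniformly elliptic coefficients [Allaire 2002]. A hierarchical laminate is the H-limit of a sequence of two-phase media. H-limits are local, and are unchanged by modifications on sets of vanishing measure. The minima in (4) converge under H-convergence.

Restrict such a sequence to a fundamental domain of the reflection group of the cubic lattice, and extend it by reflections. The limit medium still has response $sI$ everywhere, so its effective value is $s$. By symmetric modifications of vanishing measure we can make the interfaces smooth and the volume fraction exactly $\frac12$: mollify, take a regular level set, and add or remove small balls. This gives the desired sequence, and the first statement follows from Theorem 3.

For the second statement, put $m=(\sigma_1+\sigma_2)/2$. The two denominators in the bounds (5) for $\sigma_*$ and $\lambda_*$ add up to $6m$. By strict convexity of $x\mapsto1/x$,
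$$\sigma_*+\lambda_*\le2m-\frac{(\sigma_1-\sigma_2)^2}{6m}=2\bar\sigma.$$
Equality requires $\zeta_1=\frac12$ and equality in (5). Theorem 2 excludes this for a regular isotropic composite, while the sequence above approaches $2\bar\sigma$. ∎

## 7 Conclusion

The relaxation force of Beran's trial field vanishes only for simple laminates and for Vigdergauz arrays of cylinders or inclusions. This determines which regular composites attain the cross-property bounds (6) and (7). It also settles the Torquato–Hyun–Donev conjecture in the negative: the P and D composites neither attain these bounds nor maximize the competing properties.

**Limitation and future work.** The proof gives no numerical estimate of the gap. The published computations indicate that it is small for P and D, and our result does not contradict their practical value.

The argument also needs a $C^{1,\alpha}$ interface. We do not know whether Theorem 1 extends to Lipschitz interfaces, or whether an isotropic cell of finite perimeter can attain (12). Finally, the last part of the proof is three-dimensional, and the classification in higher dimensions remains open.

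## A Derivation of the bounds and the relaxation force

*Proof of Proposition 1.* In (4), take $w=-3\beta\nabla u$ for conductivity and $w=-\beta\nabla u$ for elasticity. For a piecewise constant coefficient $a$,
$$\langle a\Delta u\rangle=f_1f_2(a_1-a_2),\qquad \langle a(\Delta u)^2\rangle=f_1f_2(f_2a_1+f_1a_2),$$
$$\langle a|\operatorname{dev}D^2u|^2\rangle=\tfrac23f_1f_2(\zeta_1a_1+\zeta_2a_2).$$
Both trial energies therefore have the form
$$\langle a\rangle-2\beta f_1f_2(a_1-a_2)+\beta^2f_1f_2(f_2a_1+f_1a_2+y).$$
Here $y=2(\zeta_1\sigma_1+\zeta_2\sigma_2)$ for $a=\sigma$, and $y=\frac43(\zeta_1\mu_1+\zeta_2\mu_2)$ for $a=\kappa$. The minimum over $\beta$ is $\Phi_a(y)$, reached at
$$\beta=\frac{a_1-a_2}{f_2a_1+f_1a_2+y}\ne0.\qquad∎$$

*Proof of Proposition 2.* Fix this $\beta$, and let $T$ be the flux or stress of the trial field. The functionals in (4) are convex and quadratic. Hence the trial field is a minimizer if and only if $\operatorname{div}T=0$.

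In both problems $T=pI-qD^2u$, where $p$ and $q$ are constant in each phase. We have $q=3\beta\sigma$ or $q=2\beta\mu$, so $q_1\ne q_2$. By (1),
$$\operatorname{div}T=(q_1-q_2)\operatorname{div}\big(\chi(t'I-D^2u)\big),\qquad t'=\frac{p_1-p_2-q_2}{q_1-q_2}.$$
The optimality of $\beta$ means that $\langle T:D^2u\rangle=0$. Testing the last identity with $\nabla u$ gives $t'\langle\chi\Delta u\rangle=\langle\chi|D^2u|^2\rangle$, that is, $t'=t$. Thus $\operatorname{div}T=(q_1-q_2)R$. ∎

## B Regularity of the interface

We use two standard Schauder results [Gilbarg and Trudinger 2001; Lieberman 2013].

**(S1)** For $j=1,2$, an $H^1$ weak solution of Laplace's equation with zero Neumann data on a $C^{j,\alpha}$ boundary portion is $C^{j,\alpha}$ up to that portion.

**(S2)** Let $z\in C^{1,\alpha}$, $X\in C^\alpha$ and $g\in L^\infty$ be defined on a closed half-space $H$ and supported in the unit ball. Suppose that $\int_H\nabla z\cdot\nabla\psi=\int_H(X\cdot\nabla\psi+g\psi)$ for all $\psi\in C_c^1(\mathbb R^3)$. Then
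$$\|z\|_{C^{1,\alpha}}\le C\big(\|X\|_{C^\alpha}+\|g\|_{L^\infty}+\|z\|_{L^\infty}\big).$$

**Lemma 1.** *If a regular composite satisfies $R=0$, then $\Sigma$ is $C^{2,\alpha}$, $A\in C^{1,\alpha}(\overline{\Omega_1})$, $B\in C^{1,\alpha}(\overline{\Omega_2})$, and (10) holds on $\Sigma$.*

*Proof.* **The interface relations.** In local Euclidean coordinates, set
$$F=tx-\nabla u,\qquad G=(1-t)x+\nabla u.$$
Then $F+G=x$, with $DF=A$ in $\Omega_1$ and $DG=B$ in $\Omega_2$. By (9), the components of $F$ solve the homogeneous Neumann problem in $\Omega_1$, and those of $G$ solve it in $\Omega_2$.

By (S1), $A$ and $B$ are $C^\alpha$ up to $\Sigma$, and $An=Bn=0$. Differentiating $F+G=x$ along $\Sigma$ gives $(A+B)\tau=\tau$ for tangent $\tau$. This proves (10).

**Flattening.** Place a given point of $\Sigma$ at the origin, with $n(0)=e_3$. Locally $\Sigma=\{x_3=\varphi(x')\}$, where $x'=(x_1,x_2)$. Define
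$$v^-(y)=F_3(y',y_3+\varphi(y'))\quad(y_3\le0),\qquad v^+(y)=G_3(y',y_3+\varphi(y'))\quad(y_3\ge0).$$
The identity $F+G=x$ gives
$$\varphi=v^-+v^+\quad\text{on }\{y_3=0\}. \tag{13}$$
Each $v=v^\pm$ satisfies $\int J\cdot\nabla\psi=0$ on its half-space, for all test functions supported near the origin. These need not vanish on $\{y_3=0\}$. Here
$$J=(I+E)\nabla v,\qquad E=\begin{pmatrix}0&-\nabla\varphi\\-\nabla\varphi^\top&|\nabla\varphi|^2\end{pmatrix}.$$

Because $A$ and $B$ are symmetric, $\nabla F_3(0)=A(0)e_3=0$ and $\nabla G_3(0)=B(0)e_3=0$. Also $\nabla\varphi(0)=0$. Rescale each of $\varphi,v^-,v^+$ by $w\mapsto(w(r\,\cdot)-w(0))/r$, which preserves (13) and the equations. For small $r$ we may then assume that, in the ball of radius 2,
$$\|\nabla\varphi\|_{C^\alpha}+\|\nabla v^\pm\|_{C^\alpha}\le\epsilon,$$
where $\epsilon\in(0,1)$ will be chosen below.

**Difference quotients.** Fix a smooth cutoff $\eta(y)=\eta_0(y')\eta_1(y_3)$ supported in the unit ball, with both factors equal to 1 near the origin. For $j\in\{1,2\}$ and small $h\neq0$, write $w^h=w(\cdot+he_j)$ and $\delta w=(w^h-w)/h$. Put
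$$z^\pm=\eta\,\delta v^\pm,\qquad N_h=\|z^+\|_{C^{1,\alpha}}+\|z^-\|_{C^{1,\alpha}}<\infty.$$
The functions $\delta v^\pm$ and $\delta\varphi$ are bounded in $C^\alpha$, uniformly in $h$. So is $\tilde J=\int_0^1J(\cdot+she_j)\,ds$, which satisfies $\delta J=\partial_j\tilde J$.

We have
$$\eta\,\delta J=(I+E)(\nabla z-\delta v\,\nabla\eta)+\eta(\delta E)\nabla v^h.$$
Insert this in $\int\delta J\cdot\nabla(\eta\psi)=0$, and integrate the term $\psi\,\nabla\eta\cdot\partial_j\tilde J$ by parts in $y_j$. We obtain the equation in (S2), with
$$X=-E\nabla z-\eta(\delta E)\nabla v^h+(I+E)\,\delta v\,\nabla\eta+(\nabla\eta\cdot\tilde J)e_j,\qquad g=\partial_j\nabla\eta\cdot\tilde J.$$
The last two terms of $X$ are uniformly bounded in $C^\alpha$, and $g$ and $z$ are uniformly bounded.

By (13), $\eta_0\,\delta\varphi=z^++z^-$ on $\{y_3=0\}$. Hence
$$\|\eta\,\delta E\|_{C^\alpha}\le C\|\eta_0\nabla\delta\varphi\|_{C^\alpha}\le C(N_h+1).$$
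Applying (S2) on both sides gives $N_h\le C\epsilon N_h+C$, with $C$ independent of $h$ and $\epsilon$.

Choose $\epsilon$ so that $C\epsilon\le\frac12$. Then $\delta\varphi$ is bounded in $C^{1,\alpha}$ near the origin, uniformly in $h$, so $\varphi\in C^{2,\alpha}$ there. Finally, (S1) with $j=2$ gives the stated regularity of $A$ and $B$. ∎

## C Proof of Theorem 1

Suppose first that the composite is a Vigdergauz composite, say with core $\Omega_1$. Then $t=f_2/k$ by (3), and $\chi A=t\chi\Pi_{V^\perp}$. This field is divergence-free because $\chi$ is invariant along $V^\perp$. Hence $R=0$.

From now on we assume $R=0$, so that Lemma 1 applies. Each phase has finitely many components, and the boundary of each is a nonempty union of components of $\Sigma$. Since $\mathbb T^3$ is connected, any two phase components are joined by a chain of adjacent ones.

We use Hopf's lemma in the following form. Let a harmonic function on a connected $C^2$ domain be $C^1$ up to the boundary. If it has a global extremum at a boundary point where its normal derivative vanishes, then it is constant.

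### C.1 The curvature identities

**Lemma 2.** *Let $M$ be $A$ or $B$. At each point of $\Sigma$ and for each tangent vector $\tau$,*
$$\tau\cdot(\partial_nM)\tau=-M\tau\cdot S\tau,\qquad n\cdot(\partial_nM)n=\operatorname{tr}(MS). \tag{14}$$

*Proof.* Differentiating $Mn=0$ along $\tau$ gives $(\partial_\tau M)n=-MS\tau$. By (8), $\partial_lM_{ij}$ is symmetric in all three indices, so $(\partial_\tau M)n=(\partial_nM)\tau$. This gives the first identity. Sum it over an orthonormal tangent basis and use $\operatorname{tr}\partial_nM=0$ to obtain the second. ∎

### C.2 Both phases are in tension

**Lemma 3.** *The matrices $A$ and $B$ are positive semidefinite.*

*Proof.* By exchanging phases, it suffices to treat $A$. Let $m$ be the minimum over $\overline{\Omega_1}$ of its smallest eigenvalue, and suppose that $m<0$. Fix a unit eigenvector $e$ at a point where this minimum is attained.

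The functions $a=e\cdot Ae$ and $b=e\cdot Be$ are harmonic in their phases, and $a\ge m$. On $\Sigma$, (10) gives
$$b=|\Pi e|^2-a\le1-a\le1-m. \tag{15}$$
By the maximum principle, $b\le1-m$ in $\Omega_2$, and the set $Z=\{p\in\Sigma:a(p)=m\}$ is nonempty.

Let $p\in Z$. Then $A(p)e=me$. Since $An=0$ and $m\ne0$, the vector $e$ is tangent at $p$, and so $B(p)e=(1-m)e$. By (14),
$$\partial_na(p)=-m\,(e\cdot Se),\qquad\partial_nb(p)=-(1-m)\,(e\cdot Se).$$
Now $a$ has a minimum at $p$ and $n$ points out of $\Omega_1$, so $\partial_na(p)\le0$. Likewise, $b$ has a maximum at $p$ and $n$ points into $\Omega_2$, so $\partial_nb(p)\le0$.

The coefficients $-m$ and $-(1-m)$ have opposite signs. Hence $e\cdot Se=0$, and both normal derivatives vanish. By Hopf's lemma, $a\equiv m$ and $b\equiv1-m$ on the two phase components that meet at $p$.

All boundary points of these two components lie in $Z$; for the component of $\Omega_2$ this follows from (15). We can therefore repeat the argument along chains of adjacent components. It gives $a\equiv m$ in $\Omega_1$ and $b\equiv1-m$ in $\Omega_2$.

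By (8), $\partial_e^2u=t-m>0$ almost everywhere in $\mathbb T^3$. This contradicts $\langle\partial_e^2u\rangle=0$. ∎

### C.3 One component has constant stress

**Lemma 4.** *After possibly exchanging the phases, $A$ is a constant singular matrix on some component $U$ of $\Omega_1$.*

*Proof.* **A point that is not a saddle.** Let $\Gamma$ be a component of $\Sigma$. We claim that it has a point of nonnegative Gaussian curvature. Otherwise the Gauss map $n:\Gamma\to\mathbb S^2$ is a local diffeomorphism of a compact connected surface. It is then a covering, so $\Gamma$ is a sphere and lifts to a compact surface in $\mathbb R^3$. The point of this lift farthest from the origin has positive Gaussian curvature, a contradiction.

At a point $p\in\Gamma$ of nonnegative Gaussian curvature, $S(p)$ is semidefinite. Exchanging the phases if necessary, we assume $S(p)\ge0$. Let $U$ be the component of $\Omega_1$ adjacent to $\Gamma$, and put $\nu=n(p)$.

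**A fixed null vector.** By Lemma 3, the harmonic function $h=\nu\cdot A\nu$ is nonnegative in $U$. It vanishes at $p$, so $\partial_nh(p)\le0$. On the other hand, (14) gives $\partial_nh(p)=\operatorname{tr}(AS)\ge0$, since both matrices are positive semidefinite at $p$.

Hopf's lemma now gives $h\equiv0$, and therefore $A\nu\equiv0$ in $U$. By the symmetry of third derivatives,
$$\partial_\nu A=D(A\nu)=0\quad\text{in }U. \tag{16}$$

**Case 1: $n$ is not constant on $\Gamma$.** By connectedness there is $q\in\Gamma$ with $0<n(q)\cdot\nu<1$. Put $\nu'=n(q)$. For small $s>0$ the points $q-s\nu$ lie in $U$, and (16) gives $A(q-s\nu)=A(q)$.

The nonnegative harmonic function $\nu'\cdot A\nu'$ thus vanishes at an interior point, and hence throughout $U$. So $A$ annihilates two fixed independent vectors, $\nu$ and $\nu'$. Being a symmetric $3\times3$ matrix with constant trace, $A$ is constant on $U$.

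**Case 2: $n\equiv\nu$ on $\Gamma$.** Then $\Gamma$ is a flat two-dimensional torus, and its translates $\Gamma-s\nu$ lie in $U$ for small $s>0$. By (16), the entries of $A$ are harmonic on each of these closed surfaces, so they are constant on each. By (16) again, the constants do not depend on $s$. Thus $A$ is constant on an open subset of $U$, and on all of $U$ by analyticity. ∎

### C.4 From one component to the whole composite

Let $V$ be the kernel of the constant matrix $A|_U$, and let $k=\dim V\ge1$. Fix $e\in V^\perp$.

The vector $e$ lies in the range of $A|_U$, so $An=0$ implies $e\cdot n=0$ on $\partial U$. Hence $U$ is invariant under translations along $e$. On a line $x+\mathbb Re$ in $U$, the bounded function $\nabla u$ has the constant derivative $(D^2u)e$. It follows that $(D^2u)e=0$ in $U$. Since $e\in V^\perp$ was arbitrary,
$$A|_U=t\,\Pi_{V^\perp},\qquad\operatorname{tr}A=(3-k)t. \tag{17}$$
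The trace identity holds on all of $\Omega_1$, because the trace is constant.

We next propagate the relation $(D^2u)e=0$. Suppose that it holds on a component $U'$ of either phase. There $Ae=te$ or $Be=(1-t)e$. Since $0<t<1$, (10) gives $e\cdot n=0$ on $\partial U'$.

Therefore $\Delta\partial_eu=\partial_e\chi=0$ in a connected neighborhood of $\overline{U'}$. The function $\partial_eu$ is constant on $U'$. By analyticity it is constant on this neighborhood, and then on every component adjacent to $U'$.

Following chains of adjacent components, we find that $\partial_eu$ is constant on $\mathbb T^3$. Its mean is zero, so it vanishes. Thus $u$ and $\chi$ are invariant along $V^\perp$.

In particular, $A$ acts as $tI$ on $V^\perp$ throughout $\Omega_1$. By (17), its restriction to $V$ has trace zero. That restriction is positive semidefinite by Lemma 3, so it vanishes. We conclude that
$$D^2u=t\,\Pi_V\quad\text{in }\Omega_1.$$
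Taking the trace gives $t=f_2/k$. This is (11), and the proof of Theorem 1 is complete. ∎
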